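\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ICap}{\mathsf{ICap}}
\newcommand{\CCap}{\mathsf{CCap}}
\newcommand{\SCap}{\mathsf{SCap}}
\newcommand{\ed}{\mathrm{ED}}
\newcommand{\head}{\mathsf{head}}
\newcommand{\body}{\mathsf{body}}
\newcommand{\cR}{\mathcal{R}}

\title{Strong Converse, Dispersion, and Linear-Time Codes\\ for Channels with Input-Correlated Synchronization Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Con and Ribeiro proved a capacity theorem for channels whose synchronization errors depend on the whole input, under four structural conditions. We show that information and coding capacity coincide, with a strong converse, under \emph{arbitrary} dependence on the input. The only requirement is that symbols are replaced independently by strings of uniformly integrable length. If the lengths have exponential tails, we determine the number of bits that can be sent up to $O(\sqrt n)$.

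For multi-trace channels with runlength-dependent deletions or bounded intersymbol interference, we go further and prove Strassen's normal approximation. In particular, the i.i.d.\ deletion channel has a dispersion, and it is positive. We also show that one of the four conditions already gives the full conclusion of Con and Ribeiro. Finally, we construct capacity-achieving codes with linear-time encoding and decoding for all of these channels, and for every channel in Dobrushin's model.
\end{abstract}

\section{Introduction}

A synchronization channel replaces each input symbol by a random string and outputs the concatenation, with no record of the boundaries. In DNA-based storage the law of a replacement depends on its context, such as the length of the surrounding run. This led Con and Ribeiro~\cite{CR25} to let it depend on the entire input.

Their main theorem says that the information, coding, stationary, and limiting Markov capacities of an \emph{admissible} channel agree. Admissibility asks for an auxiliary channel with the same information rates and four properties: Bounded Output Entropy, Concatenation, Partition, and Amortized Preimage Size. They asked whether this list can be simplified. As an application, they built efficient capacity-achieving codes for a subclass of the runlength-dependent deletion channels.

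We answer their question, refine the capacity theorem to second order, and extend the efficient codes to a much larger class of channels.

\subsection{Our contributions}

Let $C_n$ be the maximum mutual information at blocklength $n$. Let $M^*(n,\eps)$ be the largest size of a code with average error probability at most $\eps$.

\paragraph{A capacity theorem for arbitrary input correlations.}
Our first result assumes no locality, no shift invariance, and no relation between different blocklengths.

\begin{theorem}[Informal, see Theorem~\ref{thm:general}]
Suppose that, given $x$, the symbols $x_i$ are replaced independently by strings whose laws depend arbitrarily on $x$ and $i$. If their lengths are uniformly integrable, then information and coding capacity coincide and the strong converse holds. If the lengths have uniform exponential tails, then $\log M^*(n,\eps)=C_n+O(\sqrt n)$ for every $\eps\in(0,1)$.
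\end{theorem}

The order $\sqrt n$ is optimal already for the binary symmetric channel. Uniform integrability cannot be weakened to bounded means (Example~\ref{ex:mean}).

\paragraph{The exact second-order term.}
For the concrete models of~\cite{CR25} we identify the $\sqrt n$ term. Write $\Phi$ for the standard normal distribution function.

\begin{theorem}[Informal, see Theorem~\ref{thm:normal} and Proposition~\ref{prop:additive}]
Consider a fixed number of traces from any runlength-dependent deletion channel, or from any channel with finite intersymbol interference and bounded replacements. Let $C$ be the capacity. There are constants $V_-\le V_+$ such that
\[
\log M^*(n,\eps)=nC+\sqrt{nV_\pm}\,\Phi^{-1}(\eps)+o(\sqrt n),
\]
with $V_-$ for $\eps<1/2$ and $V_+$ otherwise. For the binary deletion channel with deletion probability $d\in(0,1)$, we have $V_-\ge \frac{d}{1-d}C^2>0$.
\end{theorem}

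\paragraph{One admissibility property is enough.}
Stationary sources can be useless if nothing relates the blocklengths (Example~\ref{ex:uniform}). So some structure is needed for the rest of the theorem of~\cite{CR25}.

\begin{theorem}[Informal, see Theorem~\ref{thm:one}]
The Partition property alone implies that all four capacities agree. The Concatenation property alone implies that the information, coding, and stationary capacities agree, that the strong converse holds, and that a single ergodic source attains capacity.
\end{theorem}

Counterexamples show that neither property gives the additional conclusions of the other. We require the auxiliary channel to match the mutual informations uniformly over input laws. This holds in every application in~\cite{CR25}, and Example~\ref{ex:uniform} shows that their theorem needs such a reading as well.

\paragraph{Linear-time capacity-achieving codes.}
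The codes of~\cite{CR25} require the deletion probability $d(\ell)$ in runs of length $\ell$ to be non-decreasing, eventually constant, and less than $1$. Decoding takes quasi-linear time for one trace and quadratic time for several. We remove all three restrictions and improve both running times.

\begin{theorem}[Informal, see Theorem~\ref{thm:codes} and Proposition~\ref{prop:separable}]
Consider a fixed number of independent traces, each from an arbitrary runlength-dependent channel or from a channel with finite intersymbol interference and a Markov state. Suppose the expected output length is linear. Then every rate below capacity is achieved with linear-time encoding and decoding. The error probability is $2^{-\Omega(n)}$ if the replacement lengths have exponential tails.
\end{theorem}

Some questions remain open. We characterize $V_\pm$ by limits and do not know whether $V_-=V_+$ for the deletion channel. Our running times are for the word RAM, and we do not obtain polynomial dependence on the gap to capacity.

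\subsection{Related work}

\paragraph{Capacity theorems.}
Dobrushin~\cite{Dob67} proved the coding theorem for memoryless synchronization errors. Ahlswede and Wolfowitz~\cite{AW71} added a strong converse for bounded replacements. Later capacity theorems allow intersymbol interference~\cite{MDK18}, a finite-state channel following deletions~\cite{LT21}, and Markov states~\cite{MD24}. The closest work to ours is~\cite{CR25}.

We obtain strong converses by the blowing-up method of Ahlswede and Dueck~\cite{AD76} and use information-spectrum arguments in the style of~\cite{VH94}. The use of reverse hypercontractivity for $O(\sqrt n)$ converses is due to Liu, van Handel, and Verd\'u~\cite{LHV}. Their smoothing acts on output coordinates, which our receiver cannot see. Our main tool, Lemma~\ref{lem:conc}, smooths by random edits instead and gives two-sided concentration for all inputs at once.

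\paragraph{Second-order asymptotics.}
The normal approximation for memoryless channels is due to Strassen~\cite{Str62}; see also~\cite{PPV10}. In that setting the link between dispersion and the curvature of Gallager's function is classical. Morozov and Duman~\cite{MD25} give computable finite-length bounds for deletion and insertion channels. Like them, we reveal block boundaries as in~\cite{FD10}. We know of no earlier proof of a normal approximation for the deletion channel.

\paragraph{Efficient codes.}
Capacity-achieving codes for i.i.d.\ deletions appear in~\cite{TPFV22,Rub22}. Pernice, Li, and Wootters~\cite{PLW22} obtain quasi-linear decoding for repeat channels with finite variance, and outline an extension to some channels with insertions and substitutions. The codes of~\cite{CR25} combine their construction with that of Brakensiek, Li, and Spang~\cite{BLS20}. From~\cite{BLS20} we keep the idea of indices that each trace can decode alone. We replace the constant buffers by random headers, and we build the indices from the self-matching property of Haeupler and Shahrasbi~\cite{HS21}.

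\section{Preliminaries}

\subsection{Notation}
We write $\log$ for the base-$2$ logarithm and $u_+=\max(u,0)$. The input alphabet $\Sigma$ and the output alphabet $\Gamma$ are finite. The edit distance $\ed$ counts insertions and deletions. Tuples in $(\Gamma^*)^T$ are concatenated coordinatewise, and their lengths and distances are summed over coordinates.

An alignment is a word over the operations ``copy'', ``delete'', and ``insert a given symbol''. Counting such words shows that the ball of radius $\eta n$ around a tuple of length at most $\kappa n$ has size at most
\begin{equation}\label{eq:ball}
\bigl(e(|\Gamma|+1)(\kappa+\eta)/\eta\bigr)^{T\eta n}=2^{\phi_\kappa(\eta)n},\qquad\text{where }\lim_{\eta\to0}\phi_\kappa(\eta)=0.
\end{equation}

\subsection{Channels and notions of capacity}
A one-shot channel $W$ assigns to each $x$ in a finite set a law $W_x$ on a countable set. An input law $P$ has output law $PW$ and mutual information $I(P,W)$. We use the random variables
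\[
\ell_{x,Q}=\log\frac{W_x(Y)}{Q(Y)}\quad(Y\sim W_x),\qquad
\imath_P=\log\frac{W_X(Y)}{PW(Y)}\quad(X\sim P,\ Y\sim W_X).
\]
The second is the information density. Recall that a law $P$ maximizing $I(P,W)$ satisfies $D(W_x\|PW)\le I(P,W)$ for all $x$.

A channel $Z$ is a sequence of one-shot channels $Z_n$ on $\Sigma^n$, and $Z(x)$ is its output on $x$. In a tuple such as $(Z(x),Z(x'))$ the uses are independent. Put $C_n=\max_P I(P,Z_n)$ and $\ICap(Z)=\liminf C_n/n$. The information rate of a process $X$ is $\liminf I(X_1^n;Z(X_1^n))/n$. Its supremum over stationary ergodic processes is $\SCap(Z)$. Its supremum over stationary Markov processes of order $m$ is $\SCap^{(m)}(Z)$. We write $Z\approx Z^\star$ if
\[
\max_P|I(P,Z_n)-I(P,Z^\star_n)|=o(n).
\]

Let $M^*(W,\eps)$ be the largest number of messages that can be sent over $W$ with average error at most $\eps$, and let $M^*(n,\eps)=M^*(Z_n,\eps)$. We allow repeated codewords; merging them loses at most a factor $1-\eps$ in size and does not increase the error. The coding capacity $\CCap(Z)$ is the supremum of the rates achievable with vanishing error. It is at most $\ICap(Z)$ by Fano's inequality.

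We call $Z$ \emph{sharp} if $\log M^*(n,\eps)=C_n+o(n)$ for every $\eps\in(0,1)$. This includes the strong converse. Letting $\eps$ tend to $0$ slowly, it also gives $\CCap(Z)=\ICap(Z)$.

\subsection{One-shot coding bounds}
The following bounds are standard.

\begin{lemma}\label{lem:shot}
Let $W$ be a one-shot channel and $\theta$ a real number.
\begin{enumerate}
\item[(a)] For all $P$ and $M$, some code of size $M$ has error at most $\Pr[\imath_P\le\theta]+(M-1)2^{-\theta}$.
\item[(b)] For every $Q$, a code of size $M$ succeeds with probability at most $\max_x\Pr[\ell_{x,Q}>\theta]+2^\theta/M$.
\item[(c)] If a code of size $M$ can be decoded to lists of size $L$ with error $\eps$, then $M^*(W,\eps+\delta)\ge\delta M/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), draw codewords from $P$ and look for one whose information density exceeds $\theta$. A word independent of the output passes with probability at most $2^{-\theta}$, by Markov's inequality. For (b), average $W_x(F)\le\Pr[\ell_{x,Q}>\theta]+2^\theta Q(F)$ over the codewords $x$ and their decoding sets $F$. For (c), sample $\lceil\delta M/L\rceil$ messages independently. Each one that was not sent lies in the list with probability at most $L/M$.
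\end{proof}

\subsection{Reverse hypercontractivity}
\begin{lemma}[Mossel, Oleszkiewicz, and Sen~\cite{MOS13}]\label{lem:rhc}
Let $\omega$ have finitely many independent discrete coordinates. Obtain $\omega'$ by resampling each coordinate independently with probability $\tau\in(0,1)$. For all sets $E,F$,
\[
\Pr[\omega\in E,\ \omega'\in F]\ge\bigl(\Pr[\omega\in E]\Pr[\omega\in F]\bigr)^{2/\tau}.
\]
\end{lemma}
Indeed, \cite{MOS13} shows that on finite product spaces the resampling operator $\mathcal T$ satisfies $\|\mathcal Tf\|_q\ge\|f\|_p$ for $f>0$, $q<p<1$, and $1-\tau\le(1-p)/(1-q)$. Take $p=\tau/2$ and $q=p/(p-1)$, and apply the reverse H\"older inequality. Indicators and countable spaces follow by approximation.

\section{Capacity theorems for arbitrary input correlations}

\begin{definition}
A channel $Z$ is an \emph{input-correlated synchronization (ICS) channel} if, for each $x\in\Sigma^n$, the output $Z(x)$ is a concatenation of $N=O(n)$ independent random strings over $\Gamma$. We call these strings \emph{pieces}. They may be empty, and their laws may depend on $x$ in any way.
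\end{definition}

A fixed number of conditionally independent traces from ICS channels is again an ICS channel: write the traces one after another, with separator symbols between them.

\begin{theorem}\label{thm:general}
Let $Z$ be an ICS channel.
\begin{enumerate}
\item[(a)] If the lengths of all pieces, over all inputs, are uniformly integrable, then $Z$ is sharp. In particular, $\ICap(Z)=\CCap(Z)$.
\item[(b)] Suppose that every piece $Y$ satisfies $\E\,2^{|Y|/a}\le2$, where $a\ge1$. Put $\lambda=\log\frac2\eps$ and $\lambda'=\log\frac2{1-\eps}$. For all $n$ and $\eps\in(0,1)$,
\[
C_n-A(\sqrt{N\lambda}+\lambda)\le\log M^*(n,\eps)\le C_n+A(\sqrt{N\lambda'}+\lambda'),
\]
where $A$ depends only on $a$ and $|\Gamma|$.
\end{enumerate}
\end{theorem}

\subsection{The converse implies achievability}

\begin{lemma}\label{lem:sharp}
Let $Z$ be any channel with $\log M^*(n,\eps)\le C_n+o(n)$ for every $\eps\in(0,1)$. Then $\E(\imath_{P_n}-C_n)_+=o(n)$ for every sequence of input laws $P_n$, and $Z$ is sharp.
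\end{lemma}
\begin{proof}
Fix $\delta>0$ and let $\theta=C_n+\delta n$. Suppose that $\Pr[\imath_{P_n}>\theta]\ge p>0$ infinitely often. Lemma~\ref{lem:shot}(a) then gives codes of size $\lceil p2^{\theta-1}\rceil$ and error at most $1-p/2$, contrary to the hypothesis. So this probability tends to $0$. Moreover $\imath_{P_n}\le-\log P_n(X)$, which exceeds $n\log|\Sigma|+u$ with probability at most $2^{-u}$. This proves the first claim.

For optimal $P_n$ the information density has mean $C_n$. Hence $\E(C_n-\imath_{P_n})_+=\E(\imath_{P_n}-C_n)_+=o(n)$. Markov's inequality and Lemma~\ref{lem:shot}(a) give $\log M^*(n,\eps)\ge C_n-o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Take a code of size $M$ with success probability at least a constant $p>0$. Keep the $M'\ge pM/2$ messages that succeed with probability at least $p/2$. Fix $\delta\in(0,p/4)$ and $\eta>0$. Choose $a$ so that $\E[|Y|\mathbf 1_{|Y|>a}]\le\eta\delta$ for every piece $Y$.

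Call a realization of the pieces \emph{tame} if those longer than $a$ have total length at most $\eta N$. This fails with probability at most $\delta$. For each kept message, the tame realizations that decode correctly therefore have probability at least $p/4$. By McDiarmid's inequality, a random realization is within Hamming distance $\eta N/a$ of this set with probability $1-o(1)$. Two tame realizations at that distance have outputs at edit distance at most $4\eta N$.

So, with probability at least $1-3\delta$, the output has length $O(n/\delta)$ and is within distance $4\eta N$ of a correctly decoded string. Decode every string in that ball. By \eqref{eq:ball} this gives a list of size $2^{\psi n}$, where $\psi\to0$ as $\eta\to0$ with $\delta$ fixed. Fano's inequality for lists gives
\[
(1-3\delta)\log M'\le C_n+\psi n+1.
\]
Let $n\to\infty$, then $\eta\to0$, then $\delta\to0$, and apply Lemma~\ref{lem:sharp}.
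\end{proof}

\subsection{Concentration of log-likelihood ratios}

The next lemma says that any reference distribution can be made smooth at a cost of two bits.

\begin{lemma}\label{lem:conc}
Suppose that each $W_x$ is a concatenation of $N$ independent pieces with $\E\,2^{|Y|/a}\le2$. For every law $Q$ on $\Gamma^*$ there is a law $\tilde Q\ge Q/4$ such that, for all $x$ and $\lambda\ge1$,
\[
\Pr\bigl[\,|\ell_{x,\tilde Q}-\E\ell_{x,\tilde Q}|>A(\sqrt{N\lambda}+\lambda)\bigr]\le2^{-\lambda}.
\]
The constant $A$ depends only on $a$ and $|\Gamma|$.
\end{lemma}
\begin{proof}
We may assume that the first piece is a fixed symbol. Otherwise, prefix such a symbol to all strings, and at the end condition $\tilde Q$ on this prefix. Conditioning increases $\tilde Q$ on these strings and shifts $\ell_{x,\tilde Q}$ by a constant. Implicit constants below depend only on $a$ and $|\Gamma|$.

\emph{Step 1: a random edit kernel.}
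For $\tau\le1/2$, define a kernel $K_\tau$ on $\Gamma^*$ as follows. Select each position of $y$ independently with probability $\tau$. At each selected position draw a pair $(k,v)$, with $k\ge1$ and $v\in\Gamma^*$, from the law
\[
\nu(k,v)=2^{-k-1}(2|\Gamma|)^{-|v|}.
\]
Replace the $k$ symbols starting there by $v$. If these substrings overlap or run past the end, leave $y$ unchanged. Call the random choices a \emph{script}, and let $\pi_y$ be its law.

We claim that for every $x$, every $\lambda\ge1$, and all $E,F\subseteq\Gamma^*$ with $W_x(E)W_x(F)\ge2^{-\lambda}$,
\begin{equation}\label{eq:twoset}
\sum_{y\in E}W_x(y)K_\tau(y,F)\ge2^{-O(\tau N+\lambda/\tau)}.
\end{equation}

\emph{Step 2: comparison with resampling.}
Let $\omega_1,\dots,\omega_N$ be the pieces, and let $\omega'$ be as in Lemma~\ref{lem:rhc}. Denote the two concatenations by $y$ and $y'$. Let $q_j$ be the probability that $\omega_j$ is nonempty.

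For each nonempty $\omega_i$, \emph{cluster} $i$ consists of this piece and all the empty pieces immediately following it. Its weight is $w_i=1+\sum_jq_j$, summed over those empty pieces. Given $\omega$, the clusters change independently in passing to $\omega'$, and cluster $i$ changes with probability at most $\tau w_i$.

Let $e$ be the script that replaces each changed cluster by its new content $v_i$. It turns $y$ into $y'$. Let $\rho_\omega$ be the law of $e$ given $\omega$. A script determines which clusters changed, so
\[
\rho_\omega(e)\le\prod_{i\text{ changed}}\tau w_i,\qquad
\pi_y(e)\ge(1-\tau)^{|y|}\prod_{i\text{ changed}}\tau\,\nu(|\omega_i|,v_i).
\]
Also, $|v_i|$ is at most $|\omega_i|$ plus the new lengths of the resampled pieces in the cluster. Hence $\log(\rho_\omega(e)/\pi_y(e))\le O(U_1+U_2+U_3)$, where
\[
U_1=\frac{\tau|y|}a,\qquad U_2=\sum_{j\text{ resampled}}\frac{|\omega'_j|}a,\qquad
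U_3=\sum_{i\text{ changed}}\Bigl(\frac{|\omega_i|}a+\log w_i\Bigr).
\]

Jensen's inequality gives $\E\,2^{U_1}\le2^{\tau N}$, and independence gives $\E\,2^{U_2}\le(1+\tau)^N$. For $U_3$, condition on $\omega$ and expand the product:
\[
\E\,2^{U_3}\le\E\prod_{i:\,\omega_i\text{ nonempty}}\bigl(1+\tau w_i^22^{|\omega_i|/a}\bigr)
=\sum_{I}\tau^{|I|}\,\E\prod_{i\in I}\mathbf 1_{\omega_i\text{ nonempty}}\,w_i^22^{|\omega_i|/a}.
\]
Here $I$ ranges over subsets of $\{1,\dots,N\}$. In the term for $I$, replace $w_i$ by $w_i^I=1+\sum_j q_j$, summed over the run of empty pieces after $i$ and stopped before the next element of $I$. The two agree when all the indicators are $1$. The variables $w_i^I$ and $\omega_i$, for $i\in I$, depend on disjoint sets of pieces and so are independent.

If $w_i^I>1+u$, then a fixed set of pieces with $\sum q_j>u$ is entirely empty. This has probability at most $e^{-u}$, so $\E(w_i^I)^2\le5$. Dropping the indicators gives $\E\,2^{U_3}\le(1+10\tau)^N\le2^{15\tau N}$.

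Put $h=2\lambda/\tau$. By Lemma~\ref{lem:rhc}, $\Pr[y\in E,\ y'\in F]\ge2^{-h}$. Each $U_j$ exceeds $15\tau N+h+3$ with probability at most $2^{-h-3}$. So, with probability at least $2^{-h-1}$, we have $y\in E$, the script $e$ takes $y$ into $F$, and $\pi_y(e)\ge2^{-O(\tau N+h)}\rho_\omega(e)$. Sum over these scripts for each $\omega$ and average over $\omega$. This proves \eqref{eq:twoset}.

\emph{Step 3: smoothing.}
Let $K=\sum_{j\ge1}2^{-j}K_{2^{-j}}$. Let $Q'$ be the average of $Q$ and a law of full support, and put
\[
\tilde Q=\sum_{k\ge0}2^{-k-1}Q'K^k.
\]
Then $\tilde Q\ge Q/4$ and $\tilde QK\le2\tilde Q$. Hence $\tilde QK_\tau\le(2/\tau)\tilde Q$ for every $\tau\in\{2^{-j}:j\ge1\}$.

Take $E=\{y:W_x(y)\le2^u\tilde Q(y)\}$ and $F=\{y:W_x(y)\ge2^{u'}\tilde Q(y)\}$. The left side of \eqref{eq:twoset} is at most
\[
2^u\,\tilde QK_\tau(F)\le(2/\tau)\,2^u\tilde Q(F)\le(2/\tau)\,2^{u-u'}.
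\]
Choose $\tau$ of order $\min(1,\sqrt{\lambda/N})$. Writing $\ell=\ell_{x,\tilde Q}$, we have shown that
\[
\Pr[\ell\le u]\Pr[\ell\ge u']\ge2^{-\lambda}\quad\Longrightarrow\quad u'-u\le O(\sqrt{N\lambda}+\lambda).
\]
Taking $u$ or $u'$ to be a median gives the claimed tails around that median. Integrating them shows that the mean is within $O(\sqrt N)$ of the median.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Let $P$ be optimal for $W=Z_n$, and apply Lemma~\ref{lem:conc} to $Q=PW$. Then $\mu_x=\E\ell_{x,\tilde Q}\le C_n+2$ for every $x$. Lemma~\ref{lem:shot}(b) with $\theta=C_n+2+A(\sqrt{N\lambda'}+\lambda')$ gives $\log M^*(n,\eps)\le\theta+\lambda'$.

On the other hand, $\sum_xP(x)\mu_x=C_n+D(Q\|\tilde Q)\ge C_n$. By Markov's inequality, $\mu_x\ge C_n-2$ on a set of $P$-measure at least $1/2$. Let $P'$ be $P$ conditioned on this set. Then $P'W\le8\tilde Q$, so $\imath_{P'}\ge\ell_{X,\tilde Q}-3$. Apply Lemma~\ref{lem:shot}(a) with $\theta=C_n-6-A(\sqrt{N\lambda}+\lambda)$ and $M=\lceil2^{\theta-\lambda}\rceil$. Enlarging $A$ completes the proof.
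\end{proof}

\section{The normal approximation}

For one-shot channels with the same inputs, write $W'\preceq_kW$ if $W'$ can be recovered from $W$ with $k$ bits of advice. This means that there are a function $f$ and a set of size at most $2^k$ with the following property. For each $x$, one can couple $Y\sim W_x$ with a variable $J$ in that set so that $f(Y,J)\sim W'_x$.

\begin{definition}
A channel $Z$ is \emph{nearly additive} if $Z_{m+n}\preceq_kZ_m\otimes Z_n\preceq_kZ_{m+n}$ for all $m,n\ge1$, with $k=O(\log(m+n))$.
\end{definition}

\begin{theorem}\label{thm:normal}
Let $Z$ be a nearly additive ICS channel with pieces of bounded length. Then $C=\lim C_n/n$ exists, and there are $0\le V_-\le V_+<\infty$ such that, for each $\eps\in(0,1)$,
\[
\log M^*(n,\eps)=nC+\sqrt{nV_\eps}\,\Phi^{-1}(\eps)+o(\sqrt n).
\]
Here $V_\eps=V_-$ for $\eps<1/2$ and $V_\eps=V_+$ otherwise. For the binary deletion channel with parameter $d\in(0,1)$, we have $V_-\ge\frac d{1-d}C^2>0$.
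\end{theorem}

We define $V_\pm$ through the one-sided derivatives of the R\'enyi capacity. We then apply the central limit theorem to blocks of length about $n^{3/5}$.

\subsection{Existence of the dispersions}
For $0<|s|\le1/2$, let $D_s(W_x\|Q)=\frac1s\ln\E\,e^{s\ell_{x,Q}}$, and let $D_0=D$. This is the R\'enyi divergence of order $1+s\log e$. It is non-decreasing in $s$ and satisfies data processing. For a channel with finitely many outputs, the R\'enyi capacity is
\begin{equation}\label{eq:minimax}
\cR_s(W)=\min_Q\max_xD_s(W_x\|Q)=\max_P\min_Q\sum_xP(x)D_s(W_x\|Q),
\end{equation}
and it is additive over products of channels~\cite{Csi95,Nak19}. Allowing $Q$ to charge impossible outputs does not change the minima. We call a minimizer in the first expression an \emph{$s$-center}.

If $W'\preceq_kW$, then $\cR_s(W')\le\cR_s(W)+k$. Indeed, the log-likelihood ratio of $(Y,J)$ against the product of $Q$ and the uniform law is at most $\ell_{x,Q}+k$, and data processing applies.

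Put $r_n(s)=\cR_s(Z_n)$. Then $|r_{m+n}(s)-r_m(s)-r_n(s)|=O(\log(m+n))$. The de Bruijn--Erd\H{o}s extension of Fekete's lemma~\cite{dBE52} shows that $r(s)=\lim r_n(s)/n$ exists. Summing the errors over repeated doublings of $n$ gives
\begin{equation}\label{eq:rate}
r_n(s)=n\,r(s)+O(\log 2n),
\end{equation}
uniformly in $s$. In particular $C=r(0)$ exists.

We use Lemma~\ref{lem:conc} in the following form. Given up to three laws on the outputs of $W=Z_b$, apply the lemma to their average, and call the result $Q$ their \emph{smoothing}. It is at least $1/12$ times each of them, so passing from any of them to $Q$ raises $D_s$ by at most $\log12$. Let $\mu_x$ and $v_x$ be the mean and variance of $\ell_{x,Q}$. The variable $(\ell_{x,Q}-\mu_x)/\sqrt b$ has uniform exponential tails. So $v_x=O(b)$ and $\E|\ell_{x,Q}-\mu_x|^3=O(b^{3/2})$. For large $b$, Taylor expansion of the cumulant generating function has remainder $O(|s|^3b^{3/2})$ and gives
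\begin{equation}\label{eq:taylor}
D_s(W_x\|Q)=\mu_x+\tfrac s2v_x+O(1)\qquad\text{for all $x$ and all }|s|\le b^{-3/4}.
\end{equation}

\begin{lemma}\label{lem:deriv}
There are $V_\pm\in[0,\infty)$ such that $r(s)=C+\frac s2V_\pm+o(s)$ as $s\to0^\pm$.
\end{lemma}
\begin{proof}
For small $s\ne0$, take $b=\lfloor|s|^{-4/3}\rfloor$, and let $Q$ be the smoothing of the $0$-center and the $s$-center of $Z_b$. By \eqref{eq:minimax} and \eqref{eq:taylor}, we have $|r_b(s)-r_b(0)|=O(b|s|)$. Since the main term in \eqref{eq:taylor} is affine in $s$, we also have
\[
r_b(\theta s)\le\max_xD_{\theta s}(W_x\|Q)\le(1-\theta)r_b(0)+\theta r_b(s)+O(1)\qquad(0\le\theta\le1).
\]
Divide by $b$ and use \eqref{eq:rate}, noting that $(\log b)/b=O(|s|^{5/4})$. It follows that $G(s)=(r(s)-C)/|s|$ is bounded near $0$, and that
\[
G(\theta s)\le G(s)+O(|s|^{1/4})
\]
for $\theta\in[1/2,1]$. Under repeated halving the errors form a geometric series, so the same bound holds for all $\theta\in(0,1]$. Thus, on each side of $0$, the upper limit of $G$ is at most its lower limit. Set $V_+=2G(0^+)$ and $V_-=-2G(0^-)$. These are non-negative because $r$ is non-decreasing.
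\end{proof}

\subsection{Proof of Theorem~\ref{thm:normal}}

Split $n$ into $t=\lceil n^{2/5}\rceil$ nearly equal lengths $b_i$, and let $W=\bigotimes_iZ_{b_i}$. Each of $Z_n$ and $W$ can be recovered from the other with $O(t\log n)=o(\sqrt n)$ bits of advice. A decoder can try all values of the advice and output a list. The claimed formula is continuous in $\eps$, so by Lemma~\ref{lem:shot}(c) it suffices to prove it for $W$. For the same reason we may change $\eps$ by an arbitrarily small constant.

Put $z=\Phi^{-1}(\eps)$. Let $Q$ be a product of smoothings, one for each block. For an input $x$, let $\mu$ and $v$ be the mean and variance of $\ell=\ell_{x,Q}$. For each fixed $\delta>0$, uniformly in $x$,
\begin{equation}\label{eq:clt}
\Pr[\ell\le\mu+z\sqrt v-\delta\sqrt n]\le\eps+o(1),\qquad
\Pr[\ell\le\mu+z\sqrt v+\delta\sqrt n]\ge\eps-o(1).
\end{equation}
If $v\ge nt^{-1/6}$ this follows from the Berry--Esseen theorem, since the third absolute central moments sum to $O(n^{3/2}t^{-1/2})$. Otherwise it follows from Chebyshev's inequality.

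\paragraph{Converse.}
Let $\sigma=1$ if $z\ge0$ and $\sigma=-1$ otherwise, and write $V=V_\eps$. Fix $L>0$ and put $s=\sigma L/\sqrt n$. In each block, use the smoothing of the $0$-center and the $s$-center. By \eqref{eq:rate}, \eqref{eq:taylor}, and Lemma~\ref{lem:deriv}, every input satisfies
\[
\mu\le nC+o(\sqrt n),\qquad \mu+\tfrac s2v\le nC+\tfrac s2nV+o(\sqrt n).
\]
Let $u=(\sigma(v/n-V))_+$. Then $\mu\le nC-\frac L2u\sqrt n+o(\sqrt n)$ and $z\sqrt v\le z\sqrt{nV}+|z|\sqrt{nu}$. Since $|z|\sqrt u-Lu/2\le z^2/(2L)$, we get
\[
\mu+z\sqrt v\le nC+z\sqrt{nV}+\frac{z^2}{2L}\sqrt n+o(\sqrt n).
\]
Apply \eqref{eq:clt} and Lemma~\ref{lem:shot}(b), and then let $L\to\infty$ and $\delta\to0$.

\paragraph{Achievability.}
Choose either sign, and put $s=\pm1/\sqrt n$ and $V=V_\pm$. For a block of length $b$, let $P$ attain the maximum in \eqref{eq:minimax}. Use the smoothing of $PZ_b$, the $0$-center, and the $2s$-center. For each block input $x$, define
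\[
e_x=\frac{\mu_x-bC}{b|s|},\qquad e'_x=\frac{\mu_x+sv_x-bC-sbV}{b|s|}.
\]
The two centers ensure that $e_x\le o(1)$ and $e'_x\le o(1)$, uniformly in $x$. By the choice of $P$,
\[
\sum_xP(x)\bigl(\mu_x+\tfrac s2v_x\bigr)\ge r_b(s)-O(1),
\]
so the $P$-average of $e_x+e'_x$ is at least $-o(1)$. In both steps we used \eqref{eq:rate}, \eqref{eq:taylor}, Lemma~\ref{lem:deriv}, and $\log b=o(b|s|)$.

By Markov's inequality, $|e_x|+|e'_x|=o(1)$ on a set of $P$-measure at least $1/2$. On this set $\mu_x=bC+o(b/\sqrt n)$ and $v_x=bV+o(b)$. Draw the blocks independently from $P$ conditioned on this set. Every resulting input has $\mu=nC+o(\sqrt n)$ and $v=nV+o(n)$. The information density is at least $\ell-t\log24$. Now \eqref{eq:clt} and Lemma~\ref{lem:shot}(a) give
\[
\log M^*(W,\eps)\ge nC+z\sqrt{nV}-o(\sqrt n).
\]
This holds for both signs, so comparison with the converse at $z>0$ also gives $V_-\le V_+$.

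\paragraph{The deletion channel.}
This channel is nearly additive, with the position of the cut as advice. Let $z<0$ and $d'=d+|z|\sqrt{d(1-d)/n}$. Take a code with error at most $\eps=\Phi(z)$ at deletion probability $d$. View its error event as a test on the deletion pattern, randomized by the message. By the Neyman--Pearson lemma and the central limit theorem, its error at $d'$ is at most $1/2+o(1)$. Theorem~\ref{thm:general}(b) therefore gives
\[
\log M^*(n,\eps)\le C'_n+A'\sqrt n,
\]
where $C'_n$ refers to $d'$ and $A'$ is an absolute constant.

The channel with parameter $d'$ first keeps each symbol with probability $(1-d')/(1-d)$ and then applies the channel with parameter $d$ (compare~\cite{RD15}). Reveal the set kept in the first stage and use \eqref{eq:rate}. This gives
\[
C'_n\le\frac{1-d'}{1-d}\,nC+O(\log n)=nC-|z|C\sqrt{\frac{nd}{1-d}}+O(\log n).
\]
Hence $|z|\sqrt{V_-}\ge|z|C\sqrt{d/(1-d)}-A'$. Let $z\to-\infty$. Finally, $C>0$ by~\cite{MD06}.\qed

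\section{Stationary and Markov capacities from a single property}

In this section the output sets are arbitrary countable sets.

\begin{definition}
A channel $Z^\star$ has the \emph{Concatenation} property if, for all $m,n\ge1$, the channel $Z^\star_{m+n}$ is obtained from $Z^\star_m\otimes Z^\star_n$ by randomized processing of the output.

It has the \emph{Partition} property if there is $\alpha_b=o(b)$ such that the following holds for all fixed $0\le j<b$. Let $X^{(1)},\dots,X^{(t)}$ be the $t=\lfloor(n-j)/b\rfloor$ consecutive blocks of length $b$ that follow the first $j$ symbols of $X\in\Sigma^n$. Then, uniformly in the law of $X$,
\begin{equation}\label{eq:partition}
I(X;Z^\star(X))\ge I\bigl(X;Z^\star(X^{(1)}),\dots,Z^\star(X^{(t)})\bigr)-t\alpha_b-o(n).
\end{equation}
\end{definition}

The first property is that of~\cite{CR25}. The second follows from their Partition property: split off a prefix and a suffix, split the rest into blocks, and subtract the entropy of the side information.

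\begin{theorem}\label{thm:one}
Let $Z\approx Z^\star$. If $Z^\star$ has either property, then $C=\lim C_n/n$ exists and
\[
\ICap(Z)=\SCap(Z)=\CCap(Z)=C.
\]
Under Concatenation, $Z$ is also sharp and some stationary ergodic process has information rate exactly $C$. Under Partition, $\lim_m\SCap^{(m)}(Z)=C$.
\end{theorem}

We first show that the relation $\approx$ preserves sharpness, although it only concerns mutual information.

\begin{lemma}\label{lem:transfer}
If $Z\approx Z^\star$ and $Z^\star$ is sharp, then $Z$ is sharp.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:sharp}, there are $\delta,p>0$ such that, for infinitely many $n$, the channel $Z$ has a code of size at least $2^{C_n+3\delta n}$ and success probability at least $p$. Let $P$ be the law of a random codeword. Fill a table with independent uniform messages, using $M_1=\lceil2^{\delta n}\rceil$ rows and $M_2=\lceil2^{C_n+\delta n}\rceil$ columns. Let $X$ encode a uniform entry, and let $J$ be its row.

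For a fixed table and either channel output $Y$, we have $I(J;Y)=I(X;Y)-I(X;Y\mid J)$. So $I(J;Z(X))$ and $I(J;Z^\star(X))$ differ by $o(n)$, uniformly over tables.

Now average over tables. The message sent occurs only once in the table with probability $1-o(1)$. Hence $J$ can be guessed from $Z(X)$ with probability at least $p-o(1)$, and Fano's inequality gives $\E\,I(J;Z(X))\ge(p-o(1))\delta n$.

For $Z^\star$ we use the resolvability bound (see~\cite{Hay06}). Let $Q_1$ be the output law given the first row. Jensen's inequality, applied to the entries that were not sent, gives
\[
\E\,I(J;Z^\star(X))\le\E\,D(Q_1\|PZ^\star_n)\le\E\log\bigl(1+2^{\imath_P}/M_2\bigr)\le1+\E(\imath_P-\log M_2)_+,
\]
where $\imath_P$ refers to $Z^\star_n$. This is $o(n)$ by Lemma~\ref{lem:sharp}, a contradiction.
\end{proof}

Below, $C_n^\star=C_n+o(n)$ is the capacity of $Z^\star_n$. For a process $X$ with law $\mu$, write $f_b(\mu)=I(X_1^b;Z^\star(X_1^b))$. This function is concave and weakly continuous in $\mu$.

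\begin{proof}[Proof of Theorem~\ref{thm:one} under Concatenation]
The sequence $C_n^\star$ is subadditive, so $C$ exists. For fixed $b$, the channel $Z^\star_n$ is a degraded version of $\lfloor n/b\rfloor$ uses of $Z^\star_b$ and one shorter block. Apply Lemma~\ref{lem:shot}(b) to this product, with $Q$ the product of optimal output laws. The summands of $\ell_{x,Q}$ have finitely many possible laws, all integrable. The weak law of large numbers gives $\log M^*(Z^\star_n,\eps)\le nC_b^\star/b+o(n)$. Let $b\to\infty$. Lemmas~\ref{lem:sharp} and~\ref{lem:transfer} show that $Z^\star$ and $Z$ are sharp.

For attainment we use semicontinuity, as Breiman~\cite{Bre60} did for finite-memory channels. Pad an optimal input for $Z_n^\star$ to an infinite sequence, and let $\mu_n$ be the average of the laws of its first $n$ shifts. Cut the input into blocks of length $b$ at each of the $b$ possible offsets. Adding the resulting subadditivity bounds and using concavity, we get
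\[
b\,C_n^\star\le nf_b(\mu_n)+2b^2\log|\Sigma|.
\]
A weak limit point $\mu$ of the $\mu_n$ is stationary and satisfies $f_b(\mu)\ge bC$ for all $b$.

On stationary laws, the information rate is $\lim_b f_b/b=\inf_bf_b/b$. It is therefore upper semicontinuous, with maximum $C$. It is also affine, since revealing the component of a two-part mixture changes $f_b$ by at most $1$. Its maximizers form a nonempty compact face of the set of stationary laws. An extreme point of this face is an extreme stationary law, and so is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one} under Partition]
The sources we use follow~\cite{LT21,CR25}. Concatenate independent optimal inputs for $Z_b^\star$, and shift by a uniform offset in $\{0,\dots,b-1\}$. The resulting process $\bar X$ is stationary and ergodic. By concavity and \eqref{eq:partition}, its rate is at least $(C_b^\star-\alpha_b)/b$. Thus $\SCap(Z)\ge\limsup C_n/n$. Since $\SCap(Z)\le\ICap(Z)$, the limit $C$ exists and equals both.

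Let $\bar\mu$ be the law of $\bar X$ and $h$ its entropy rate. Let $\hat X$ be the stationary Markov process of order $B-1$ with the same marginal on $B$ symbols. Then $H(\hat X_1^{tB})\ge tBh$. The conditional entropy of $\hat X_1^{tB}$ given the $t$ block outputs is at most $t(H(\bar X_1^B)-f_B(\bar\mu))$. By \eqref{eq:partition}, the rate of $\hat X$ is at least
\[
h-\frac{H(\bar X_1^B)}B+\frac{f_B(\bar\mu)-\alpha_B}B.
\]
Letting $B\to\infty$ and then $b\to\infty$ proves the Markov claim.

Finally, take a code for $t=\lfloor n/b\rfloor$ uses of $Z_b^\star$ with $2^{tC_b^\star-o(n)}$ messages and vanishing error. Pad it to length $n$ and send it over $Z$. By Fano's inequality and \eqref{eq:partition}, the message has conditional entropy at most $\Delta=t\alpha_b+o(n)$ given the output. List the messages with posterior probability at least $2^{-\Delta/\eps}$. The list has size at most $2^{\Delta/\eps}$ and fails with probability at most $\eps$. Lemma~\ref{lem:shot}(c) gives
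\[
\liminf_n\tfrac1n\log M^*(n,2\eps)\ge C_b^\star/b-\alpha_b/(\eps b).
\]
Let $b\to\infty$ for each fixed $\eps$ to obtain $\CCap(Z)=C$.
\end{proof}

\section{Special cases and counterexamples}

\subsection{Local and runlength channels}
A \emph{local channel} has a radius $r$ and a stationary, irreducible, aperiodic finite Markov chain $(S_i)$ that is independent of the input. Given the chain, each $x_i$ is replaced independently by a string of finite mean length. Its law is determined by $S_i$ and the window $x_{i-r}^{i+r}$, padded with blanks at the ends. The channel is \emph{stateless} if the chain has one state. This class contains the model of~\cite{Dob67}, the finite-mean models of~\cite{MDK18}, and the aperiodic models of~\cite{MD24}.

A \emph{runlength channel} replaces each maximal run $\sigma^\ell$ independently by a string of mean length $O(\ell)$, whose law depends arbitrarily on $\sigma$ and $\ell$. A runlength-dependent deletion channel is the case where each symbol of the run is deleted independently with probability $d(\ell)\in[0,1]$.

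\begin{proposition}\label{prop:additive}
Theorem~\ref{thm:normal} applies to any fixed number of conditionally independent traces, each from a runlength-dependent deletion channel or a stateless local channel with bounded replacements.
\end{proposition}
\begin{proof}
These are ICS channels with bounded pieces. Advice adds over traces, so consider one trace. Couple $Z(xx')$ with $(Z(x),Z(x'))$ so that pieces with the same law agree. For a local channel, at most $2r$ pieces next to the cut differ. The advice gives their position and both versions of them. For runlength-dependent deletions, the outputs have the form $u\sigma^kv$ and $(u\sigma^{k'},\sigma^{k''}v)$. The advice is $(|u|,\sigma,k,k',k'')$.
\end{proof}

\subsection{Limits of the capacity theorems}

\begin{example}[Bounded means do not suffice]\label{ex:mean}
For $x\in\{0,1\}^n$, let each of $n$ pieces equal $x$ with probability $1/n$ and be empty otherwise. Every piece has mean length $1$. The output is empty with probability tending to $1/e$, and otherwise reveals $x$. So $\ICap=1-1/e$ and $\CCap=0$.
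\end{example}

\begin{example}[Stationary sources need structure]\label{ex:uniform}
Let $Z$ copy $x\in\{0,1\}^n$ if it starts with $1^{\lfloor\sqrt n\rfloor}0$, and delete everything otherwise. This ICS channel has $\ICap=\CCap=1$. For any process, the events ``starts with $1^k0$'' are disjoint, so their probabilities tend to $0$. Hence every process has information rate $0$, and $\SCap=0$.

Thus $Z$ agrees with the constant-output channel on the rate of every process. This makes it admissible in the literal sense of~\cite{CR25}, and explains why we use the uniform relation $\approx$.
\end{example}

\begin{example}[Concatenation does not give Markov capacity]
Let $Z$ copy a binary input if it has no substring $uuu$ with $u$ nonempty, and delete everything otherwise. Concatenation holds because substrings of cube-free words are cube-free. There are exponentially many such words~\cite{Bra83}, so $C>0$. A stationary Markov process almost surely traverses some cycle three times in a row. Hence $\SCap^{(m)}=0$ for all $m$.
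\end{example}

\begin{example}[Partition gives neither sharpness nor attainment]
Take $256$ ordinary symbols and a symbol $\#$, which is always copied. Each stretch of $\ell$ ordinary symbols between consecutive $\#$'s is copied independently with probability $p_\ell=\frac12-\frac1{2\sqrt{\ell+1}}$, and is otherwise replaced by $\ell$ erasures. All other symbols are erased. Partition holds with $\alpha_b=0$, since the block outputs are obtained by further erasures.

The words $\#u\#$ show that $C\ge4$. They also form a code of asymptotic rate $8$ with success probability tending to $1/2$. For an upper bound, describe the positions of the $\#$'s by the first one, the last one, and the stretch lengths. A length $\ell$ costs at most $2\log(\ell+1)+1\le3\sqrt{\ell+1}$ bits. So a stretch contributes at most $8\ell p_\ell+3\sqrt{\ell+1}\le4(\ell+1)-1$ bits of information, and
\[
I(X;Z(X))\le4n-\E[\text{number of $\#$'s}]+O(\log n).
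\]
Thus $C=4$ and $Z$ is not sharp. A stationary process that uses $\#$ has rate below $4$, and one that does not has rate $0$.
\end{example}

\section{Linear-time capacity-achieving codes}

Admissibility is unchanged by relabeling the outputs, so it says nothing about computation. We use a version of Partition stated in terms of edit distance.

\begin{definition}
A channel $Z$ with outputs in $(\Gamma^*)^T$ is \emph{separable} if $\E|Z(x)|\le\kappa|x|$ for a constant $\kappa\ge1$, and the following holds for every $\eta>0$ and all large $b$. There are $b'\in[b,(1+\eta)b]$, a map $g:\Sigma^b\to\Sigma^{b'}$, and a sequence $\delta_n\to0$ such that, for every $x=g(u_1)\cdots g(u_t)v\in\Sigma^n$ with $|v|<b'$, one can couple $Z(x)$ with independent $Z(u_1),\dots,Z(u_t)$ so that
\[
\Pr\bigl[\ed\bigl(Z(x),Z(u_1)\cdots Z(u_t)\bigr)>\eta n\bigr]\le\delta_n.
\]
It is \emph{strongly separable} if, in addition, $\delta_n=2^{-\Omega(n)}$ and each $|Z(x)|$ has an exponential tail.
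\end{definition}

\begin{theorem}\label{thm:codes}
Let $Z$ be separable. Suppose that its traces are conditionally independent, or that each has positive information capacity. For every $0<R<\limsup C_n/n$ and all large $n$, there is a code of length $n$ and rate at least $R$ with the following properties.
\begin{enumerate}
\item Encoding and decoding take worst-case time $O(n)$ on a RAM with $O(\log n)$-bit words.
\item The maximal error probability is $o(1)$, and is $2^{-\Omega(n)}$ if $Z$ is strongly separable.
\end{enumerate}
\end{theorem}

The inner code below has constant size and is hard-wired. Everything else is constructed once, in polynomial time.

\begin{proposition}\label{prop:separable}
Any fixed number of conditionally independent traces from local or runlength channels form a separable channel. It is strongly separable if the length of every replacement has an exponential tail.
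\end{proposition}
\begin{proof}
We may assume that $|\Sigma|\ge2$, since otherwise there is nothing to encode. Let $g(u)=\sigma u\sigma'$, where the guards $\sigma$ and $\sigma'$ differ from the first and last symbols of $u$, respectively. We couple each trace separately.

For a runlength channel, every run of $u_i$ remains a maximal run in $x$. The only extra output comes from the guards and $v$.

For a local channel, start a fresh stationary copy of the chain for each $u_i$. Let the true chain move independently until it meets the copy, and follow the copy for the rest of $u_i$. The meeting time has a uniform exponential tail. After the meeting, the pieces can be taken equal except within distance $r$ of the ends of $u_i$.

In both cases, charge the edits to the successive $u_i$, apart from one final term for $v$ and the last guard. Given the past, each charge has one of finitely many laws, with mean bounded independently of $b$. For large $b$ these means sum to at most $\eta n/2$. The weak law for martingale differences gives the first claim, and the Chernoff bound gives the second.
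\end{proof}

\subsection{Auxiliary results}

\begin{lemma}[\cite{Spi96,GI05}]\label{lem:outer}
For every $\beta\in(0,1)$ there is $\rho>0$ such that, for all large $N$, some binary code of length $N$ and rate at least $1-\beta$ corrects $\rho N$ substitutions, with linear-time encoding and decoding.
\end{lemma}
Lengths between those of the published families are obtained by juxtaposing boundedly many codewords and padding. Interleaving gives codes over $\{0,1\}^k$ with the same $\beta$ and $\rho$, for every $k$.

\begin{lemma}[Linear-time indexing]\label{lem:index}
For every $\xi\in(0,1)$ there are $\delta>0$ and a finite alphabet $S$ such that, for all large $N$, there is a string $s\in S^N$ with $s_i\ne s_{i+1}$ and the following property. Suppose $s'$ is obtained from $s$ by at most $\delta N$ deletions and $\delta N$ insertions. An $O(N)$-time algorithm, given $s'$, outputs a guessed position for each index. For all but $\xi N$ indices $i$, the symbol $s_i$ survived and its position is guessed correctly.
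\end{lemma}
\begin{proof}
Let $\rho_1$ be the constant of Lemma~\ref{lem:outer} for rate $1/2$, and let $\theta=\min(\xi,\rho_1)/5$. Fix an integer $q>4^{1/\theta}$. Let $L=\Theta(\log N)$ be maximal with $(6q)^{3L}\le\sqrt N$.

We need a string $\sigma\in\{1,\dots,q\}^L$ such that every increasing matching of equal symbols of $\sigma$ with itself has fewer than $\theta L$ pairs of different positions~\cite{HS21}. For a random string, $k$ given such pairs all match with probability $q^{-k}$, because they form no cycle. There are at most $4^L$ matchings, so $\sigma$ exists. Exhaustive search finds it.

Divide the indices into frames of length $L$. We may assume that $L$ divides $N$, by regarding missing symbols as deleted. Let $\mathcal E$ be an interleaved rate-$1/2$ code of length $L$ with at least $N$ codewords; its alphabet has constant size. At offset $p$ of frame $f$, write $(f\bmod6,\sigma_p,\mathcal E(f)_p)$, together with the parity of the index.

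\emph{The algorithm.} Scan the windows of $s'$ of length $3L$ that start every $L$ positions. For each window and each residue $a$ modulo $6$, find a longest common subsequence of $((a,\sigma_p))_{p\le L}$ and the first two coordinates of the window. These are read from a table built in time $o(N)$. If the subsequence has length at least $(1-\theta)L$, decode a frame number $f$ from the matched third coordinates, filling gaps arbitrarily. Then overwrite the guesses for frame $f$ with the matched positions. Each window takes time $O(L)$.

\emph{Correctness.} Call a window \emph{noisy} if it contains more than $\theta L$ inserted symbols, or if more than $\theta L$ symbols were deleted between its first and last survivors. Each edit counts for at most three windows, so at most $6\delta N/(\theta L)$ windows are noisy.

The survivors in any other window come from at most five consecutive frames. So at most one of these frames has residue $a$. In an accepted matching, at most $\theta L$ pairs use inserted symbols and at most $\theta L$ pairs use a wrong offset. At least $(1-3\theta)L$ pairs are therefore correct, and the frame number is decoded correctly.

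Suppose a frame loses at most $\theta L$ symbols, and its first survivor lies in the first third of a window that is not noisy. Then all its survivors lie in that window, so the frame is written. At most $\delta N/(\theta L)$ frames lose more symbols. Each noisy window excludes at most two further frames and overwrites at most six. The number of bad indices is thus at most $3\theta N+49\delta N/\theta$, which is below $\xi N$ for small $\delta$.
\end{proof}

\subsection{Construction}

\paragraph{Parameters.}
Fix $R<R_1<R_2<R_3<\limsup C_n/n$. Pass to a sequence of lengths $b$ along which $C_b/b$ tends to its upper limit and the normalized capacity of each trace converges. For independent traces, discard those whose limit is $0$. This loses no rate, because mutual information is subadditive over conditionally independent outputs. In either case all remaining limits are positive.

Mix an optimal input with a small multiple of the optimal inputs for the single traces. By concavity, there are $c>0$ and arbitrarily large $b$ with a law $P$ on $\Sigma^b$ whose mutual information is at least $R_3b$ for all traces together, and at least $2cb$ for each trace.

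Choose $\beta\in(0,1/2)$ with $(1-\beta)R_1>(1+3\beta)^2R$. Take $\rho$ from Lemma~\ref{lem:outer}, and take $S$ and $\delta$ from Lemma~\ref{lem:index} with $\xi=\rho/T$. Put $\gamma=c\beta/(4\log(|\Gamma|+1))$. Then choose $\eta\le\beta$ small, $b$ large, and $m$ large, in this order. Set
\[
B=mb,\qquad h=\lceil\beta m\rceil,\qquad k=\sqrt\eta\,B.
\]
None of these parameters depends on $n$.

\paragraph{Inner code.}
Call the elements of $\Sigma^b$ \emph{letters}. We use a word $\head(s)$ of $h$ letters for each $s\in S$, and a word $\body(r)$ of $m$ letters for each $r\in\{0,1\}^{\lceil R_1B\rceil}$. Sending the letters of a word independently through $Z_b$ and concatenating the outputs gives a \emph{part}.

Consider sequences of letter outputs of total length at most $2\kappa B$, with information densities taken with respect to $P$. A sequence of $m$ output tuples is \emph{typical} for $\body(r)$ if its information density exceeds $R_2B$. A sequence of $h$ outputs of trace $j$ is typical for $\head(s)$ if its information density for that trace exceeds $c\beta B$.

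An \emph{$r$-witness} is a tuple within edit distance $k$ of the concatenation of a sequence typical for $\body(r)$. An \emph{$s$-marker} for trace $j$ is a string within distance $k$ of the concatenation of a sequence typical for $\head(s)$ in that trace. Below, ``contains'' means contains as a contiguous substring, coordinatewise for tuples.

Let $o_1,\dots,o_5$ be the parts generated by $\head(s^-)$, $\head(s)$, $\body(r)$, $\head(s)$, $\head(s^+)$. Call them \emph{clean} if both conditions below hold.
\begin{enumerate}
\item Each part has length at most $2\kappa B$, and its letter outputs are typical for its word (in every trace, for the headers).
\item For all $o'_1,\dots,o'_5$ with $\ed(o_i,o'_i)\le k$, the tuple $o'_1\cdots o'_5$ contains no witness for a value other than $r$. Moreover, in each trace, $o'_1o'_2$ contains markers only for $s^-$ or $s$, the string $o'_2o'_3o'_4$ only for $s$, and $o'_4o'_5$ only for $s$ or $s^+$.
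\end{enumerate}

\begin{lemma}\label{lem:inner}
The words can be chosen so that every marker has length at least $\gamma B$ and, for all $s^-,s,s^+,r$, the five parts are clean with probability at least $1-\sqrt\eta$.
\end{lemma}
\begin{proof}
Draw all letters independently from $P$, with twice as many body words as needed. The first condition holds with probability tending to $1$ as $m\to\infty$, by the law of large numbers. Fix five parts that satisfy it.

A violation of the second condition gives a sequence typical for a word that is independent of the parts involved. This sequence is specified by the edits to the parts, the endpoints of the substrings, $k$ further edits, and the boundaries between letter outputs. The boundaries have at most $(e(2\kappa b+1))^{Tm}$ possibilities, and the endpoints have $O(B)^{2T}$. By \eqref{eq:ball}, there are at most $2^{\psi B}$ candidates in total, where $\psi\to0$ as $\eta\to0$ and $b\to\infty$, uniformly in $m$. Arrange that $\psi<\min(c\beta/4,R_2-R_1)$.

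A fixed sequence is typical for an independent header with probability at most $2^{-c\beta B}$, and for an independent body with probability at most $2^{-R_2B}$. So the probability of a violation is at most
\[
3T|S|\,2^{(\psi-c\beta)B}+4\cdot2^{(R_1+\psi-R_2)B},
\]
which tends to $0$. There are at most $2^{c\beta B/4}$ strings shorter than $\gamma B$. The same count shows that, with probability tending to $1$, none of them is a marker.

Since $|S|$ does not depend on $m$, we may sum the failure probabilities over all triples $(s^-,s,s^+)$. Fix a choice of words with no short marker for which this sum, averaged over $r$, is at most $\sqrt\eta/2$. Keep the better half of the body words.
\end{proof}

\paragraph{Encoding.}
Let $N=\lfloor n/((m+2h)b')\rfloor$. Encode the message as $(r_1,\dots,r_N)$ with the interleaved code of Lemma~\ref{lem:outer}. Take $s_1,\dots,s_N$ from Lemma~\ref{lem:index}. \emph{Block} $i$ is
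\[
\head(s_i)\,\body(r_i)\,\head(s_i).
\]
Concatenate the blocks, add fewer than $m+2h$ filler letters, apply $g$ to every letter, and pad with fewer than $b'$ symbols to length $n$. This takes linear time. The rate is at least $(1-\beta)R_1/((1+3\beta)(1+\eta))-o(1)\ge R$.

\paragraph{Decoding.}
Abort if the output is longer than $6\kappa BN+2\eta n$. Otherwise proceed as follows.
\begin{enumerate}
\item In each trace, repeatedly cut off the shortest prefix that contains a marker. Call it a \emph{chunk} and label it with the symbol of such a marker. Discard the final remainder.
\item Merge consecutive chunks with equal labels into \emph{segments}. Run the algorithm of Lemma~\ref{lem:index} on the labels of the segments, obtaining a guessed segment for each index $i$.
\item For each $i$, check whether its $T$ segments contain a witness for exactly one value $r$. If so, output that value. If not, or if a segment is missing or longer than $10\kappa B+5k$, output an arbitrary value.
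\item Run the outer decoder on these $N$ values.
\end{enumerate}
Markers and witnesses have bounded length, so every step takes time $O(n)$.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Fix a message. Use separability to couple the output with the $3N$ independent parts and the outputs of the filler letters. Remove the filler outputs, and replace each part longer than $2\kappa B$ by the empty tuple.

By the law of large numbers in $L^1$, the expected length removed from a part is at most $\eta B/6$ for large $m$. So the total length removed is at most $\eta n$ with probability $1-o(1)$. Hence, with probability $1-o(1)$, the channel output can be cut into \emph{received parts} whose distances from the modified parts sum to at most $2\eta n=O(\eta BN)$. In particular, the decoder does not abort. In the strongly separable case the exceptional probability is $2^{-\Omega(n)}$, by the Chernoff bound.

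The \emph{context} of block $i$ consists of its three parts and the adjacent header of each neighbor. Call $i$ \emph{good} if $1<i<N$, its context is clean, and each of these five parts suffered at most $k$ edits. Contexts of blocks of the same parity are disjoint, and so independent. By Lemma~\ref{lem:inner} and the Chernoff bound, at most $2\sqrt\eta N$ contexts are unclean, except with probability $2^{-\Omega(n)}$. Only $O(\sqrt\eta N)$ parts suffer more than $k$ edits. Call $i$ \emph{very good} if $i-1$, $i$, and $i+1$ are good. All but $O(\sqrt\eta N)$ blocks are very good, with an absolute implicit constant.

Fix a trace and a good block $i$, with received context $o'_1\cdots o'_5$. Each of the four received headers is a marker, so some chunk ends within each of them. It follows that at least one chunk lies wholly inside the block, and that these inner chunks cover $o'_3$. By cleanness they all have label $s_i$. A chunk crossing the boundary of the block lies within $o'_1o'_2$ or $o'_4o'_5$. Its label is that of one of the two blocks it meets.

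Now let $i$ be very good. The inner chunks of its neighbors have labels different from $s_i$. So the inner chunks of block $i$ belong to one segment, which has label $s_i$, contains $o'_3$, and lies within $o'_1\cdots o'_5$. Call it the \emph{true segment} of $i$. The true segments of consecutive very good blocks are adjacent.

Every other segment therefore lies in the union of the contexts of blocks that are not very good. This union has length $O(\kappa\sqrt\eta BN)$. Each segment contains a marker, and so has length at least $\gamma B$. Thus there are $O(\kappa\sqrt\eta N/\gamma)$ other segments.

Since $\eta$ was chosen after $\gamma$ and $\delta$, the string of labels is obtained from $s_1\cdots s_N$ by at most $\delta N$ deletions and $\delta N$ insertions, with the true segments as the survivors. By Lemma~\ref{lem:index}, all but $T\xi N=\rho N$ indices are very good and receive their true segments in every trace.

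For such an index, the segments contain $o'_3$, which is an $r_i$-witness. By cleanness they contain no witness for another value. So Step 3 errs on at most $\rho N$ indices, and the outer decoder returns the message.
\end{proof}

\end{document}
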